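\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\ogw}{\overline{OGW}}
\newcommand{\gw}{GW}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Aut}{Aut}
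\DeclareMathOperator{\spa}{span}

\title{A short computation of the open Gromov-Witten invariants of the Chiang Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hollands, Kosloff, Sela, Shu and Solomon that determines all open Gromov-Witten disk invariants of the Chiang Lagrangian in $\cp^3$. The open WDVV equations reduce the theorem to three basic invariants. For the disks that contribute to these, we write every infinitesimal deformation as a Laurent polynomial with three terms and coefficients in $\mathfrak{sl}(2,\C)$. This one formula classifies the disks and orients their moduli spaces. The basic invariants are then read off from the index of a subgroup, an application of Stokes' theorem, and a differential at one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

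The purpose of this paper is to give a simpler proof of the main result of~\cite{HKSSS}, which determines the open Gromov-Witten disk invariants of the Chiang Lagrangian~\cite{Chiang} in $\cp^3$. The open WDVV equations of~\cite{ST3} express all these invariants in terms of three of them, and the difficulty is to find those three with their signs. Our proof uses the definition and general properties of the invariants. It does not use the results of~\cite{HKSSS} or any earlier classification of holomorphic disks.

\subsection{Invariants}
Let $X=\cp^3$, with the Fubini-Study form $\omega$ normalized so that a line has area $1$. Let $L\subset X$ be the Chiang Lagrangian, with the orientation and spin structure of Section~\ref{ssec:spin}. It is a rational homology sphere. By Lemma~\ref{lm:top} we may identify $H_2(X,L;\Z)$ with $\Z$, so that a line has degree $4$.

The space $\hH^*(X,L;\R)=H^0(L;\R)\oplus H^{>0}(X,L;\R)$ has a basis consisting of the classes $\Gamma_j=[\omega^j]$ for $j=0,\ldots,3$, and the image $\Gamma_\diamond\in H^4(X,L;\R)$ of the point class of $L$ under the connecting map. Solomon and Tukachinsky~\cite{ST2,ST3} define invariants
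\[
\ogw_{\beta,k}:\hH^*(X,L;\R)^{\otimes l}\to\R,\qquad \beta\in\Z,\quad k,l\ge0.
\]
They count disks of degree $\beta$ with $k$ boundary point constraints and $l$ interior constraints, with corrections from a bounding cochain. When $k=0$ and $\beta\in4\Z$, spheres contribute as well, and the invariants depend on a left inverse $P_\R$ of the connecting map. As in~\cite{HKSSS}, we choose $P_\R$ so that $P_\R(\Gamma_2)=0$.

For a tuple $I=(j_1,\ldots,j_l)$ with entries in $\{0,1,2,3\}$, abbreviate
\[
N_{\beta,k}(I)=\ogw_{\beta,k}(\Gamma_{j_1},\ldots,\Gamma_{j_l}),\qquad
\gw_d(I)=\gw_d([\omega^{j_1}],\ldots,[\omega^{j_l}]),
\]
where $\gw_d$ is the genus zero closed Gromov-Witten invariant of $X$ of degree $d$. We interpret $N_{\beta,k}(I)$ as zero if $I$ has an entry equal to $4$.

\subsection{Statement of results}
Theorems~\ref{thm:rec} and~\ref{thm:iv} and Corollary~\ref{cor:all} are the main results of~\cite{HKSSS}. In Theorem~\ref{thm:rec}, every sum also runs over the splittings $I=I_1\sqcup I_2$ of the positions of $I$, and over $i=0,\ldots,3$ if $i$ appears.

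\begin{thm}\label{thm:rec}
The open WDVV equations imply the following relations.
\begin{enumerate}
\item\label{ra} For $k\ge1$ and $1\le j\le3$,
\begin{align*}
N_{\beta,k}(j,I)={}&-\sum_{d\ge1}\gw_d(j-1,1,I_1,i)\,N_{\beta-4d,k}(3-i,I_2)\\
&+\sum_{\substack{\beta_1+\beta_2=\beta\\k_1+k_2=k-1}}\binom{k-1}{k_1}
\Big(N_{\beta_1,k_1}(j-1,1,I_1)\,N_{\beta_2,k_2+2}(I_2)\\
&\hspace{11em}-N_{\beta_1,k_1+1}(j-1,I_1)\,N_{\beta_2,k_2+1}(1,I_2)\Big).
\end{align*}
\item\label{rb} For $k\ge2$,
\begin{align*}
N_{\beta,k}(I)\,N_{2,0}(2,2)={}&\sum_{d\ge1}\gw_d(2,2,I_1,i)\,N_{\beta+2-4d,k-1}(3-i,I_2)\\
&+\sum_{\substack{\beta_1+\beta_2=\beta+2\\k_1+k_2=k-2}}\binom{k-2}{k_1}N_{\beta_1,k_1+1}(2,I_1)\,N_{\beta_2,k_2+1}(2,I_2)\\
&-\sum_{\substack{\beta_1+\beta_2=\beta+2\\k_1+k_2=k-2\\(\beta_1,k_1,I_1)\ne(\beta,k-2,I)}}\binom{k-2}{k_1}N_{\beta_1,k_1+2}(I_1)\,N_{\beta_2,k_2}(2,2,I_2).
\end{align*}
\item\label{rc} For $k\ge0$, $1\le j\le3$ and $0\le j'\le3$,
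\begin{align*}
N_{\beta,k}(j,j',I)={}&N_{\beta,k}(j-1,j'+1,I)\\
&+\sum_{d\ge1}\Big(\gw_d(1,j',I_1,i)\,N_{\beta-4d,k}(3-i,j-1,I_2)\\
&\hspace{5em}-\gw_d(1,j-1,I_1,i)\,N_{\beta-4d,k}(3-i,j',I_2)\Big)\\
&+\sum_{\substack{\beta_1+\beta_2=\beta\\k_1+k_2=k}}\binom{k}{k_1}
\Big(N_{\beta_1,k_1}(1,j-1,I_1)\,N_{\beta_2,k_2+1}(j',I_2)\\
&\hspace{9em}-N_{\beta_1,k_1}(1,j',I_1)\,N_{\beta_2,k_2+1}(j-1,I_2)\Big).
\end{align*}
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:iv}
The three basic invariants of $(X,L)$ are
\[
\ogw_{1,1}=-3,\qquad \ogw_{1,0}(\Gamma_2)=\frac14,\qquad \ogw_{2,0}(\Gamma_3)=1.
\]
Consequently, $\ogw_{2,0}(\Gamma_2,\Gamma_2)=\frac{35}{64}$.
\end{thm}

\begin{cor}\label{cor:all}
Every invariant $\ogw_{\beta,k}$ of $(X,L)$ can be computed from the basic invariants and the genus zero closed invariants of $\cp^3$ by means of the open WDVV equations, the axioms and the wall-crossing formula.
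\end{cor}

\subsubsection{Relative quantum cohomology}
We also recover the presentation of the small relative quantum cohomology. Here $T$ is the Novikov variable, so $T^4$ is the usual quantum parameter of $\cp^3$.

\begin{thm}\label{thm:ring}
The assignment $h\mapsto\Gamma_1$, $\nu\mapsto\Gamma_\diamond$ gives an isomorphism
\[
\R[[T]][h,\nu]\Big/\Big(h^4-T^4-\tfrac{35}{64}T^2\nu,\ \ h\nu-\tfrac34T\nu,\ \ \nu^2+\tfrac54T^2\nu\Big)\simeq QH^*(X,L).
\]
\end{thm}

\subsubsection{Method of proof}
The Lagrangian $L$ is an orbit of $\mathrm{SU}(2)$. Suppose a holomorphic disk $u$ of degree $\beta\in\{1,2\}$ has $u(0)$ in the $\mathrm{SL}(2,\C)$ orbit of codimension $\beta$. We show that the infinitesimal deformations of $u$ are exactly
\begin{equation}\label{eq:intro}
(az^{-1}+\kappa+\bar az)\cdot u,
\end{equation}
where $\kappa\in\mathfrak{su}(2)$ and $a\in\mathfrak{sl}(2,\C)$ fixes $u(0)$. Applying this to the deformation that rotates the domain gives a linear differential equation for $u$, and solving it classifies the disks. Moreover, the degeneration that defines the orientation of the moduli space just rescales $a$. So the orientation is that of $\mathfrak{su}(2)$ in the variable $\kappa$ and the complex orientation in the variable $a$.

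\subsubsection{Earlier work}
The only earlier proof of Theorem~\ref{thm:iv} known to us is that of~\cite{HKSSS}. It has four parts:
\begin{enumerate}[label=(\roman*)]
\item a refinement of the obstruction theory for bounding cochains;
\item Smith's classification of disks by their poles, and his transversality results~\cite{Sm1};
\item an orientation analysis of Riemann-Hilbert pairs, including a degeneration of partial indices $(1,1)$ to $(0,2)$;
\item a representation of $\Gamma_2$ by the intersection of two quartic surfaces, which splits into six types of curves.
\end{enumerate}
Here (i) is replaced by a degree count, (ii) and (iii) by formula~\eqref{eq:intro}, and (iv) by Stokes' theorem. We do not reprove the statements of~\cite{HKSSS} about general Lagrangians, which are not needed. The passage from the basic invariants to all others is formal, and we follow~\cite{HKSSS,ST3} with a shorter induction. See~\cite{BT} for a general reconstruction theorem.

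Several ingredients have precedents. Evans and Lekili~\cite{EL} proved that the disks in question are axial and that three disks of Maslov index $2$ pass through each point of $L$. The holomorphic frame in the proof of Lemma~\ref{lm:tangent} was used for axial disks by Smith~\cite[Appendix~A.3]{Sm3} and in~\cite{HKSSS}. Our observation is that it exists before one knows the disk is axial, and that it yields the classification and all the signs at once. Inverting the infinitesimal action along a curve is an idea of Hitchin~\cite{Hit}. Positivity results for the spin structure defined by a group action were obtained by Cho~\cite{Cho} for the Clifford torus and by Smith~\cite{Sm2,Sm3} for homogeneous Lagrangians. The integral in Section~\ref{ssec:102} is of Duistermaat-Heckman type~\cite{DH}.

\subsection{Outline}
Section~\ref{sec:bg} states the general results and conventions that we use. Section~\ref{sec:chiang} describes $L$ and two explicit disks. In Section~\ref{sec:bc} we express the basic invariants as integrals, and in Section~\ref{sec:basic} we evaluate them. Section~\ref{sec:rec} completes the proofs of Theorems~\ref{thm:rec} and~\ref{thm:iv} and Corollary~\ref{cor:all}. Theorem~\ref{thm:ring} is proved in Section~\ref{sec:ring}.

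\section{Background}\label{sec:bg}
We state the general theory of~\cite{ST2,ST3} only as it applies to $(X,L)$. By Lemma~\ref{lm:top}, the class $\beta$ has area $\beta/4$ and Maslov index $2\beta$.

\subsection{Axioms}
The following is~\cite[Theorem~4]{ST2} and~\cite[Proposition~4.19]{ST3}, together with the fact that classes of negative area do not contribute.

\begin{prop}\label{prop:ax}
The invariants $N_{\beta,k}(I)$ are symmetric in the entries of $I$, vanish for $\beta<0$, and satisfy the following.
\begin{enumerate}[label=(\arabic*)]
\item (Degree) $N_{\beta,k}(j_1,\ldots,j_l)=0$ unless $\beta=k+\sum_r(j_r-1)$.
\item (Zero) $N_{0,1}(0)=-1$, and all other $N_{0,k}(I)$ vanish.
\item (Unit and divisor) For $\beta>0$, we have $N_{\beta,k}(0,I)=0$ and $N_{\beta,k}(1,I)=\frac\beta4N_{\beta,k}(I)$.
\end{enumerate}
\end{prop}
The general zero axiom also gives $N_{0,0}(i,j)=P_\R(\Gamma_i\smile\Gamma_j)$, which vanishes for our choice of $P_\R$. On the closed side, $\gw_0(I)$ equals $1$ if $I$ has three entries with sum $3$, and vanishes otherwise.

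\subsection{WDVV equations}
Let $\Om(s,t_0,\ldots,t_3)$ and $\Phi(t_0,\ldots,t_3)$ be the power series determined by
\[
\partial_s^k\partial_{t_I}\Om\big|_{s=t=0}=\sum_\beta N_{\beta,k}(I)\,T^\beta,\qquad
\partial_{t_I}\Phi\big|_{t=0}=\sum_d\gw_d(I)\,T^{4d}.
\]
Denote derivatives in $s$ and $t_j$ by subscripts $s$ and $j$. The open WDVV equations~\cite[Corollary~1.6]{ST3} say that for $u,v,w\in\{0,\ldots,3\}$,
\begin{align}
\sum_{i=0}^3\Om_{u,3-i}\Phi_{iwv}-\Om_{us}\Om_{wv}&=\sum_{i=0}^3\Phi_{uwi}\Om_{3-i,v}-\Om_{uw}\Om_{vs},\label{eq:w1}\\
\sum_{i=0}^3\Om_{s,3-i}\Phi_{iwv}-\Om_{ss}\Om_{wv}&=-\Om_{sw}\Om_{sv}.\label{eq:w2}
\end{align}

\subsection{Wall-crossing}
By~\cite[Theorem~6]{ST3},
\begin{equation}\label{eq:wall}
\ogw_{\beta,k}(\Gamma_\diamond,A_1,\ldots,A_l)=-\ogw_{\beta,k+1}(A_1,\ldots,A_l).
\end{equation}

\subsection{Relative quantum cohomology}
The ring $QH^*(X,L)$ is $\hH^*(X,L;\R)\otimes\R[[T]]$ with the product
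\begin{equation}\label{eq:prod}
A*B=\sum_{d,i}T^{4d}\,\gw_d(A,B,[\omega^i])\,\Gamma_{3-i}+\sum_\beta T^\beta\,\ogw_{\beta,0}(A,B)\,\Gamma_\diamond.
\end{equation}
In the first sum, $A$ and $B$ are replaced by their images in $H^*(X;\R)$, and the image of $\Gamma_\diamond$ is zero. The product is commutative and associative with unit $\Gamma_0$. See~\cite[Theorem~7 and Lemma~5.11]{ST3}.

\subsection{Moduli spaces and orientations}\label{ssec:or}
We use the standard complex structure on $X$. Let $\M_{k,l}(\beta)$ be the compact moduli space of stable disks of degree $\beta$ with $k$ boundary and $l$ interior marked points. Its evaluation maps are denoted $evb$ and $evi$. The group $\mathrm{SL}(4,\C)$ acts transitively on $X$, and the subgroup $\mathrm{SU}(2)$ acts transitively on $L$. So, as in~\cite{HKSSS}, the regularity hypotheses of~\cite{ST2,ST3} hold by~\cite[Remark~1.6]{ST1}.

Let $\Mt(\beta)$ be the manifold of parameterized holomorphic disks $u:(D,\partial D)\to(X,L)$ of degree $\beta$. Its tangent space at $u$ consists of the holomorphic sections of $u^*TX$ that are tangent to $L$ along $\partial D$. Orientations are defined by the following two rules of~\cite[Chapter~8]{FOOO}, which are the conventions of~\cite{HKSSS}. The first is also explained in~\cite[Proposition~5.2]{Cho}.

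\begin{enumerate}[label=(O\arabic*)]
\item\label{o1} Trivialize $u|_{\partial D}^*TL$ compatibly with the orientation and spin structure. Extend the complexified trivialization to a collar of $\partial D$, and pinch a circle in the collar to a node. In the limit one has the trivial pair $(\C^3,\R^3)$ on a disk and a holomorphic bundle $E$ on a sphere, and solutions are required to agree at the node. We need only the case that $E$ is generated by global sections. Then the space of limit solutions is an extension of $\R^3$ by the complex vector space of sections of $E$ vanishing at the node. This orients it, and gluing carries the orientation to $T_u\Mt(\beta)$.
\item\label{o2} Orient $\Aut(D)$ so that $\psi\mapsto(\psi(1),\psi(i),\psi(-1))\in(\partial D)^3$ reverses orientation, where $\partial D$ runs counterclockwise. Let $\psi$ act by $u\mapsto u\circ\psi$, and by $\psi^{-1}$ on marked points. With $\aut$ the Lie algebra of $\Aut(D)$, the moduli spaces are oriented by
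\[
T\Mt\oplus T\partial D=T\M_{1,0}\oplus\aut,\qquad T\Mt\oplus TD=T\M_{0,1}\oplus\aut.
\]
\end{enumerate}

\section{The Chiang Lagrangian}\label{sec:chiang}

\subsection{Geometric construction}\label{ssec:geom}
Let $K=\mathrm{SU}(2)$ and $G=\mathrm{SL}(2,\C)$, with Lie algebras $\kk$ and $\g$. Write $a\mapsto\bar a$ for the conjugation of $\g$ that fixes $\kk$. Let $x,y$ be the standard basis of $\C^2$, and view $X=\mathbb P(S^3\C^2)$ as the space of cubics $\sum_jc_jx^{3-j}y^j$ up to scale. The form $\omega$ comes from the $K$-invariant Hermitian product in which the monomials are orthogonal and $|x^{3-j}y^j|^2=\binom3j^{-1}$.

The Chiang Lagrangian is the orbit $L=K\cdot[x^3+y^3]$. It consists of the cubics whose roots form an equilateral triangle on a great circle of $\cp^1$. The stabilizer in $K$ of such a cubic is the binary dihedral group of order $12$. See~\cite{Chiang,EL}.

The group $G$ has three orbits
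\[
X_0=G\cdot[x^3+y^3],\qquad X_1=G\cdot[x^2y],\qquad X_2=G\cdot[x^3],
\]
of complex codimensions $0,1,2$. Thus the stabilizer $\g_p\subset\g$ of a point $p\in X_\beta$ has dimension $\beta$. The hypersurface $Y=X_1\cup X_2$ is cut out by the discriminant
\[
\sigma=c_1^2c_2^2-4c_0c_2^3-4c_1^3c_3-27c_0^2c_3^2+18c_0c_1c_2c_3,
\]
which is an irreducible quartic. If $\eta_1,\eta_2,\eta_3$ is a basis of $\g$, the wedge product of the corresponding vector fields is a section of $\Lambda^3TX\simeq\mathcal O(4)$ with zero set $Y$. Hence it is a nonzero constant multiple of $\sigma$.

\subsection{Orientation and spin structure}\label{ssec:spin}
The matrices
\[
e_1=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\qquad
e_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
e_3=\begin{pmatrix}0&i\\i&0\end{pmatrix}
\]
form a basis of $\kk$, and $[e_1,e_2]=2e_3$ cyclically. So they generate right-handed rotations about a right-handed triple of axes. We orient $\kk$ and $K$ by this basis. We give $L$ the orientation and spin structure defined by the frame $e_1\cdot p,\,e_2\cdot p,\,e_3\cdot p$ of $T_pL$. This is the choice made in~\cite{HKSSS}.

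\subsection{Two disks}
Define $u_1,u_2:D\to X$ by
\[
u_1(z)=[3x^2y+zy^3],\qquad u_2(z)=[x^3+zy^3].
\]
Since $e_1$ acts on $x^{3-j}y^j$ by the scalar $i(2j-3)$, we have
\begin{equation}\label{eq:axial}
u_\beta(e^{i\theta}z)=e^{\theta\xi_\beta}\cdot u_\beta(z),\qquad\text{where }\xi_1=\tfrac14e_1,\quad\xi_2=\tfrac16e_1.
\end{equation}
Also $u_2(1)\in L$, and $u_1(1)=[(x+y)^3+(y-x)^3]\in L$. So both disks have boundary on $L$. Their discriminants are $-108z$ and $-27z^2$, so $u_\beta\cdot Y=\beta$.

\begin{lm}\label{lm:top}
Intersection with $Y$ is an isomorphism $H_2(X,L;\Z)\to\Z$ that sends a line to $4$. The class $\beta$ has area $\beta/4$ and Maslov index $2\beta$.
\end{lm}
\begin{proof}
Abelianizing the binary dihedral group gives $H_1(L;\Z)=\Z/4$, so $H_2(L;\Z)=0$ by Poincar\'e duality. Thus $H_2(X;\Z)$ is a subgroup of index $4$ in $H_2(X,L;\Z)$. Intersection with $Y$ maps this subgroup isomorphically onto $4\Z$, and it is surjective because $u_1\cdot Y=1$. Hence it is an isomorphism. The last assertion holds for a line, and therefore for all classes.
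\end{proof}

\section{Bounding cochains and open Gromov-Witten invariants}\label{sec:bc}

\subsection{The superpotential}
We recall the definition from~\cite[Section~1.2]{ST2}. Choose closed relative forms $\gamma_j$ representing $\Gamma_j$ for $j\in\{0,1,2,3,\diamond\}$, and put $\gamma=\sum_jt_j\gamma_j$. Grade the formal variables by $|T|=2$, $|s|=-2$ and $|t_j|=2-|\Gamma_j|$. The Fukaya $A_\infty$ operations $\m^\gamma_k$ act on differential forms on $L$ with coefficients in $\R[[T,s,t]]$, and they are multilinear over this ring. We need explicit formulas only for
\[
\m_0^\gamma=-\sum_{\beta,l}\frac{T^\beta}{l!}\,evb_*\bigwedge_{j=1}^levi_j^*\gamma,\qquad
\m_{-1}^\gamma=\sum_{\beta,l}\frac{T^\beta}{l!}\int_{\M_{0,l}(\beta)}\bigwedge_{j=1}^levi_j^*\gamma,
\]
where $evb_*$ is integration along the fibers of $\M_{1,l}(\beta)\to L$.

By~\cite[Proposition~3.4]{ST2} there is a bounding cochain $b$ for $\m^\gamma$ with $\int_Lb=s$. It has total degree $1$ and lies in the ideal generated by $T$, $s$ and the $t_j$. The superpotential is
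\[
\widehat\Omega=\sum_{k\ge0}\frac1{k+1}\int_L\m_k^\gamma(b,\ldots,b)\wedge b\ -\ \m_{-1}^\gamma.
\]
If $k>0$ or $\beta\notin4\Z$, then $N_{\beta,k}(I)$ is the coefficient of $T^\beta$ in $\partial_s^k\partial_{t_I}\widehat\Omega|_{s=t=0}$. It does not depend on the choice of $\gamma_j$ and $b$. See~\cite[Theorems~1 and~2]{ST2} and~\cite[Section~1.3.3]{ST3}.

\subsection{Straightforward counts}
\begin{lm}\label{lm:counts}
Let $\gamma_3$ be any $6$-form on $X$ with integral $1$. Then
\begin{gather*}
\ogw_{1,1}=-\deg\big(evb:\M_{1,0}(1)\to L\big),\\
\ogw_{1,0}(\Gamma_2)=-\int_{\M_{0,1}(1)}evi^*\omega^2,\qquad
\ogw_{2,0}(\Gamma_3)=-\int_{\M_{0,1}(2)}evi^*\gamma_3.
\end{gather*}
\end{lm}
\begin{proof}
Take $\gamma_2=\omega^2$, and let $\mathfrak a$ be the ideal generated by $s$ and the $t_j$. The three invariants are determined by $\widehat\Omega$ modulo $\mathfrak a^2$. For $\beta\ge1$, the coefficient of $T^\beta$ in $b|_{s=t=0}$ is a form of degree $1-2\beta<0$. Hence $b\equiv0$ modulo $\mathfrak a$, and the terms of $\widehat\Omega$ with $k\ge1$ lie in $\mathfrak a^2$.

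Since $\dim\M_{1,0}(\beta)=2\beta+1$, only $\beta=1$ contributes to $\m_0^\gamma|_{t=0}$, which is therefore the constant $-T\deg(evb)$. Using $\int_Lb=s$, we obtain
\[
\widehat\Omega\equiv-\deg(evb)\,Ts-\m_{-1}^\gamma\pmod{\mathfrak a^2}.
\]
Now take the coefficients of $Ts$, $Tt_2$ and $T^2t_3$.
\end{proof}

\section{Computation of basic invariants}\label{sec:basic}

\subsection{Infinitesimal deformations}
Throughout this section, $\beta\in\{1,2\}$.

\begin{lm}\label{lm:tangent}
Let $u$ be a holomorphic disk with boundary on $L$ such that $p=u(0)\in X_\beta$. Then $u$ has degree at least $\beta$. If it has degree $\beta$, the following hold.
\begin{enumerate}
\item\label{ta} The map
\[
\kk\oplus\g_p\to T_u\Mt(\beta),\qquad(\kappa,a)\mapsto\zeta_{\kappa,a}=(az^{-1}+\kappa+\bar az)\cdot u,
\]
is a real linear isomorphism, and $\zeta_{\kappa,a}(0)\ne0$ whenever $a\ne0$.
\item\label{tb} This isomorphism preserves orientation, where $\g_p$ has the complex orientation.
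\end{enumerate}
\end{lm}
\begin{proof}
Choose a basis $\eta_1,\eta_2,\eta_3$ of $\g$ whose first $\beta$ elements span $\g_p$. The sections
\begin{equation}\label{eq:frame}
z^{-1}\eta_j\cdot u\quad(j\le\beta),\qquad\eta_j\cdot u\quad(j>\beta)
\end{equation}
of $u^*TX$ are holomorphic, and their wedge product is a nonzero constant times $z^{-\beta}\sigma(u)$. The number of zeros of $\sigma(u)$, with multiplicity, is the degree of $u$. So the degree is at least $\beta$, and in the case of equality~\eqref{eq:frame} is a frame over all of $D$.

Assume equality. Then the holomorphic sections of $u^*TX$ are the sections $\eta\cdot u$, where $\eta$ is a $\g$-valued function that is holomorphic except for at most a simple pole at $0$, with residue $a\in\g_p$. If such a section vanishes at $0$, then $a=0$. The boundary condition is $\eta(\partial D)\subset\kk$. The function $az^{-1}+\bar az$ satisfies this condition. So $\eta-az^{-1}-\bar az$ is holomorphic on $D$ and $\kk$-valued on $\partial D$, and hence is a constant $\kappa\in\kk$. This proves~\ref{ta}.

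For~\ref{tb} we apply rule~\ref{o1}. The spin trivialization $\kk\simeq u|_{\partial D}^*TL$ extends to a holomorphic trivialization of $u^*TX$ by $\g$ over $D\setminus\{0\}$. So the pinching can be carried out explicitly, by giving the sphere the coordinate $w=z/\epsilon$ and letting $\epsilon\to0$. The node is at $w=\infty$. Local sections of the limit bundle $E$ are $\g$-valued functions with at most a simple pole at $w=0$, with residue in $\g_p$. Thus $E\simeq\mathcal O(1)^{\beta}\oplus\mathcal O^{3-\beta}$. The limit solutions are the pairs consisting of a constant $\kappa\in\kk$ on the disk and $\kappa+a/w$ on the sphere, with $a\in\g_p$. By definition they are oriented as $\kk\oplus\g_p$.

For $\epsilon>0$, the solution $\zeta_{\kappa,\epsilon a}$ is given by the function
\[
\kappa+a/w+\epsilon\bar az.
\]
It differs from the limit solution $\kappa+a/w$ by $O(\epsilon)$ uniformly. Hence, for small $\epsilon$, the gluing isomorphism induces the same orientation as $(\kappa,a)\mapsto\zeta_{\kappa,\epsilon a}$. Rescaling $a$ by $\epsilon>0$ preserves orientation, so~\ref{tb} follows.
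\end{proof}

\subsection{Classification of holomorphic disks}
\begin{lm}\label{lm:class}
If $u\in\Mt(\beta)$ and $u(0)\in X_\beta$, then $u=g\cdot u_\beta$ for some $g\in K$.
\end{lm}
\begin{proof}
Rotating the domain gives the tangent vector $izu'(z)\in T_u\Mt(\beta)$, which vanishes at $0$. By Lemma~\ref{lm:tangent}\ref{ta},
\[
izu'(z)=\xi\cdot u(z)
\]
for some $\xi\in\kk$, and $\xi\ne0$ because $u$ is not constant. After acting by $K$, we may assume $\xi=\frac\lambda2e_1$ with $\lambda>0$. Write $u(1)=[\sum_jc_jx^{3-j}y^j]$, and let $m$ be the least index with $c_m\ne0$. Solving the differential equation gives
\[
u(z)=\Big[\sum_{j\ge m}c_j\,z^{\lambda(j-m)}x^{3-j}y^j\Big].
\]
In particular, $u(0)=[x^{3-m}y^m]$. Since $u(1)$ has distinct roots, $m\le1$, and hence $m=2-\beta$.

From the formula for $\sigma$, the discriminant of the displayed cubic is a nonzero constant times $z^{\lambda(6-4m)}$. It vanishes to order $\beta$, so $\lambda=\frac12$ if $\beta=1$ and $\lambda=\frac13$ if $\beta=2$. As $u$ is single valued, only integer powers of $z$ can occur. Therefore, for some $c\in\C$,
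\[
u(z)=[3x^2y+czy^3]\quad(\beta=1),\qquad u(z)=[x^3+czy^3]\quad(\beta=2).
\]
The roots of $u(1)$ form an equilateral triangle on a great circle only for $|c|=1$. A diagonal element of $K$ then makes $c=1$.
\end{proof}

\subsection{Orientations}
Let $p=u_\beta(0)$ and write $\g_p=\C e_1\oplus\n$. Here $\n=0$ if $\beta=1$. If $\beta=2$, then $\n$ is spanned over $\C$ by the element $n$ with $nx=0$ and $ny=x$. Set
\[
S=\spa_\R(e_2,e_3)\oplus\n\ \subset\ \kk\oplus\g_p=T_{u_\beta}\Mt(\beta),
\]
oriented by $(e_2,e_3)$ and the complex structure of $\n$. A minus sign will denote reversal of orientation.

\begin{lm}\label{lm:or}
For $z\in\partial D$ and $w\in D\setminus\partial D$, the quotient maps give oriented isomorphisms
\[
T_{[u_\beta;z]}\M_{1,0}(\beta)=S\oplus T_z\partial D,\qquad
T_{[u_\beta;w]}\M_{0,1}(\beta)=-(S\oplus T_wD).
\]
\end{lm}
\begin{proof}
The algebra $\aut$ consists of the vector fields $(c+itz-\bar cz^2)\partial_z$ with $t\in\R$ and $c=c'+ic''\in\C$. At the points $1,i,-1$, such a field is $\partial_\theta$ times
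\[
t+2c'',\qquad t-2c',\qquad t-2c''.
\]
The determinant of this linear map of $(t,c',c'')$ is $8$. So, by~\ref{o2}, the coordinates $(t,c',c'')$ are negatively oriented.

By~\eqref{eq:axial}, we have $u_\beta'=-iz^{-1}\xi_\beta\cdot u_\beta$. Hence the field above deforms $u_\beta$ by $\zeta_{\kappa,a}$ with $(\kappa,a)=(t\xi_\beta,-ic\,\xi_\beta)$. This identifies $\aut$ with $-(\R e_1\oplus\C e_1)$. By Lemma~\ref{lm:tangent}\ref{tb},
\[
T_{u_\beta}\Mt(\beta)=S\oplus\R e_1\oplus\C e_1=-(S\oplus\aut).
\]
To apply~\ref{o2}, move $\aut$ past $T_z\partial D$ or $T_wD$. As $\dim\aut=3$, this changes the sign in the first case and not in the second. The action of $\aut$ on the marked point changes the splitting by a shear, which does not affect orientations.
\end{proof}

\subsection{Computation of \texorpdfstring{$\ogw_{1,1}$}{OGW(1,1)}}\label{ssec:11}
A nonconstant sphere has degree at least $4$, and a nonconstant disk has degree at least $1$. So a stable map of degree $1$ has exactly one nonconstant component. It is a disk meeting $Y$ at one point, which lies in $X_1$ by Lemma~\ref{lm:tangent}.

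By stability, an element of $\M_{1,0}(1)$ has no other components. It has a unique parameterization with the preimage of $Y$ at $0$ and the marked point at $1$. Lemma~\ref{lm:class} now gives
\[
\M_{1,0}(1)=K/H,
\]
where $H$ is the stabilizer of the map $u_1$. Elements of $H$ fix $[x^2y]$, so they are diagonal, and~\eqref{eq:axial} shows that $H$ has order $4$. The stabilizer of $u_1(1)$ has order $12$. Thus $evb$ is a covering with three sheets.

By Lemma~\ref{lm:or}, the basis $(e_2,e_3,\partial_\theta)$ at $[u_1;1]$ is positive. It is mapped to the positive basis $(e_2,e_3,\frac14e_1)\cdot u_1(1)$ of $T_{u_1(1)}L$. Hence $\deg(evb)=3$, and Lemma~\ref{lm:counts} gives
\begin{equation}\label{eq:11}
\ogw_{1,1}=-3.
\end{equation}

\subsection{Computation of \texorpdfstring{$\ogw_{1,0}(\Gamma_2)$}{OGW(1,0)}}\label{ssec:102}
Consider
\[
F:(0,1)\times K\to\M_{0,1}(1),\qquad F(r,g)=[g\cdot u_1;r].
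\]
An irreducible disk of degree $1$ whose marked point does not map to $Y$ has a unique parameterization with the preimage of $Y$ at $0$ and the marked point in $(0,1)$. So $F$ is a covering with $|H|=4$ sheets of an open set of full measure. By~\eqref{eq:axial}, its differential at $(r,1)$ sends $(\partial_r,e_1,e_2,e_3)$ to $(\partial_r,4\partial_\theta,e_2,e_3)$. By Lemma~\ref{lm:or}, $F$ reverses orientation. Lemma~\ref{lm:counts} therefore gives
\[
\ogw_{1,0}(\Gamma_2)=\frac14\int_{[0,1]\times K}(evi\circ F)^*\omega^2.
\]

The pull-back of $\omega$ to the unit sphere of $S^3\C^2$ is $d\alpha$, where $\alpha=\frac1{2\pi}\Ima\langle v,dv\rangle$ and the Hermitian product is antilinear in its first argument. The map $evi\circ F$ lifts to the sphere as
\[
\widehat F(r,g)=g\cdot v_r,\qquad v_r=\frac{3x^2y+ry^3}{\sqrt{3+r^2}}.
\]
Let $\theta^1,\theta^2,\theta^3$ be the left-invariant forms on $K$ dual to $e_1,e_2,e_3$. The vectors $e_2v_r$ and $e_3v_r$ involve only $x^3$ and $xy^2$, so they are orthogonal to $v_r$. The vector $v_r$ has real coefficients, and $|3x^2y|^2=3$. Hence
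\[
\widehat F^*\alpha=\frac{f(r)}{2\pi}\,\theta^1,\qquad f(r)=\Ima\langle v_r,e_1v_r\rangle=\frac{3r^2-3}{3+r^2}.
\]
We have $d\theta^1=-2\theta^2\wedge\theta^3$, and $\theta^1\wedge\theta^2\wedge\theta^3$ is the volume form of the unit sphere $K=S^3$, which has volume $2\pi^2$. So $\int_K\theta^1\wedge d\theta^1=-4\pi^2$. By Stokes' theorem,
\[
\int_{[0,1]\times K}\widehat F^*(d\alpha)^2=\frac{f(1)^2-f(0)^2}{4\pi^2}\int_K\theta^1\wedge d\theta^1=f(0)^2-f(1)^2=1.
\]
Thus
\begin{equation}\label{eq:102}
\ogw_{1,0}(\Gamma_2)=\frac14.
\end{equation}

\subsection{Computation of \texorpdfstring{$\ogw_{2,0}(\Gamma_3)$}{OGW(2,0)}}\label{ssec:203}
Let $p=[x^3]\in X_2$, and consider a stable map in $\M_{0,1}(2)$ whose marked point maps to $p$. It has no nonconstant spheres, and by Lemma~\ref{lm:tangent} disks of degree $1$ miss $X_2$. So it has one nonconstant component, a disk of degree $2$. Constant disks lie in $L$, and constant spheres are unstable when there is only one marked point. Hence the marked point lies on the nonconstant disk, and by stability there are no other components.

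Put the marked point at $0$. By Lemma~\ref{lm:class}, the disk is $g\cdot u_2$ for some $g\in K$ fixing $p$. Such a $g$ is diagonal, so by~\eqref{eq:axial} it only rotates the domain. Therefore $evi^{-1}(p)$ is the single point $[u_2;0]$. This point has no automorphisms because $u_2$ is injective.

Identify $T_pX$ with the complex span of $x^2y,\ xy^2,\ y^3$. Since $n\cdot(x^3+zy^3)=3zxy^2$, the differential of $evi$ on $S\oplus T_0D$ is given by
\[
e_2\mapsto3x^2y,\qquad e_3\mapsto3ix^2y,\qquad cn\mapsto3c\,xy^2,\qquad c\,\partial_z\mapsto c\,y^3\qquad(c\in\C).
\]
This is an orientation preserving isomorphism $S\oplus T_0D\to T_pX$. By Lemma~\ref{lm:or}, $evi$ is an orientation reversing local diffeomorphism at $[u_2;0]$. Since $\M_{0,1}(2)$ is compact, $evi$ is a diffeomorphism over a small neighborhood of $p$. Choosing $\gamma_3$ with support in this neighborhood, Lemma~\ref{lm:counts} gives
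\begin{equation}\label{eq:203}
\ogw_{2,0}(\Gamma_3)=1.
\end{equation}

\section{Recursions}\label{sec:rec}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The coefficient of $T^0$ in $\Phi_{iwv}$ is the constant $1$ if $i+w+v=3$, and $0$ otherwise. So it contributes $\Om_{u,w+v}$ to $\sum_i\Om_{u,3-i}\Phi_{iwv}$ if $w+v\le3$, and nothing if $w+v>3$. The same holds with $s$ in place of $u$. With this in mind, each relation is obtained from the Leibniz rule by differentiating one equation, setting $s=t=0$, and taking one coefficient, as follows.
\[
\begin{array}{c|c|c|c}
\text{relation}&\text{equation}&\text{derivative}&\text{coefficient}\\\hline
\text{\ref{ra}}&\eqref{eq:w2}\text{ with }(w,v)=(1,j-1)&\partial_s^{k-1}\partial_{t_I}&T^\beta\\
\text{\ref{rb}}&\eqref{eq:w2}\text{ with }(w,v)=(2,2)&\partial_s^{k-2}\partial_{t_I}&T^{\beta+2}\\
\text{\ref{rc}}&\eqref{eq:w1}\text{ with }(u,w,v)=(j',1,j-1)&\partial_s^{k}\partial_{t_I}&T^\beta
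\end{array}
\]
In~\ref{ra} and~\ref{rc}, the terms with $d=0$ are the ones that stand outside the sums. In~\ref{rb} there are no terms with $d=0$, and the left-hand side is the term of $\Om_{ss}\Om_{22}$ omitted from the last sum.
\end{proof}

\begin{rem}
In~\cite{HKSSS}, the last sum of~\ref{rb} omits all terms with $(\beta_1,k_1)=(\beta,k-2)$. By the unit and degree axioms, the two versions agree when no entry of $I$ equals $1$. If some entry equals $1$, the additional terms must be kept.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:iv}]
The basic invariants are given by~\eqref{eq:11},~\eqref{eq:102} and~\eqref{eq:203}. By relation~\ref{rc} and the axioms,
\[
N_{2,0}(2,2)=N_{2,0}(1,3)-N_{1,0}(1,2)\,N_{1,1}(1)=\frac12+\frac1{16}\cdot\frac34=\frac{35}{64}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By multilinearity and~\eqref{eq:wall}, it suffices to find the numbers $N_{\beta,k}(I)$. For $\beta\le0$ they are given by the axioms. We proceed by induction on $\beta>0$. By the unit and divisor axioms, we may assume all entries of $I$ are $2$ or $3$. When $j,j'\ge2$, a factor of degree zero in the last sum of~\ref{ra} or~\ref{rc} has no entry equal to $0$, so it vanishes. Hence all the sums in~\ref{ra} and~\ref{rc} involve only open invariants of degree less than $\beta$, which are known. There are three cases.

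If $k\ge1$ and $I\ne\emptyset$, relation~\ref{ra} gives $N_{\beta,k}(I)$.

Suppose $k=0$. By the degree axiom, the only invariants with fewer than two entries are the basic invariants $N_{1,0}(2)$ and $N_{2,0}(3)$. If there are at least two entries and one of them is $3$, relation~\ref{rc} with $j'=3$ gives the invariant. Otherwise $I=(2,2,I')$, and relation~\ref{rc} reduces the invariant to $N_{\beta,0}(1,3,I')=\frac\beta4N_{\beta,0}(3,I')$, which has just been treated.

Finally, suppose $I=\emptyset$, so $k=\beta$. For $\beta=1$ the invariant is basic. For $\beta\ge2$ we use relation~\ref{rb}, dividing by $N_{2,0}(2,2)=\frac{35}{64}$. By the degree axiom, each open invariant in a nonzero term on the right either has degree less than $\beta$, or has degree $\beta$ and is covered by the first two cases.
\end{proof}

\section{Small relative quantum cohomology}\label{sec:ring}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
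One line passes through a point and meets two general lines, so $\gw_1(2,2,3)=1$. Relations~\ref{ra} and~\ref{rb} give
\[
N_{2,1}(2)=-N_{1,1}(1)^2=-\tfrac9{16},\qquad\tfrac{35}{64}\,\ogw_{2,2}=-1+N_{2,1}(2)^2,
\]
and so $\ogw_{2,2}=-\frac54$. From~\eqref{eq:prod},~\eqref{eq:wall} and the axioms we obtain
\begin{gather*}
\Gamma_1*\Gamma_1=\Gamma_2,\qquad
\Gamma_1*\Gamma_2=\Gamma_3+\tfrac1{16}T\Gamma_\diamond,\qquad
\Gamma_2*\Gamma_2=T^4\Gamma_0+\tfrac{35}{64}T^2\Gamma_\diamond,\\
\Gamma_1*\Gamma_\diamond=\tfrac34T\Gamma_\diamond,\qquad
\Gamma_\diamond*\Gamma_\diamond=-\tfrac54T^2\Gamma_\diamond.
\end{gather*}
Thus the map in the theorem is well defined. The elements $1,h,h^2,h^3,\nu$ span its domain over $\R[[T]]$, and their images form a basis of $QH^*(X,L)$. Hence it is an isomorphism.
\end{proof}

\begin{rem}
In the February 2025 version of~\cite{HKSSS}, the coefficient $\frac{35}{64}T^2$ is printed as $\frac12T^2+\frac3{64}T$, with $T=q^{1/4}$. Homogeneity of the relation requires $T^2$ in both terms.
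\end{rem}

\end{document}
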